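\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathsf{Pr}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Perfect Security at Asymptotically No Cost in the\\ Generalized Russian Cards Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alice, Bob and Cathy are dealt $a$, $b$ and $c$ cards from a deck of $n=a+b+c$. Alice must reveal her hand to Bob in one public announcement, without changing the probability, as seen by Cathy, that she holds any given set of at most $\delta$ cards. Swanson and Stinson showed that, for equitable strategies, the choice $\delta=a-c-1$ forces $c=1$ and forces every announcement to be a Steiner system. For every $c$ and $\delta$, we decide the existence problem for all but finitely many $(a,b)$, with no restriction on the strategy. Put $k=\min\{a,b+c\}$. A solution exists if and only if either $k>2c+\delta$, or $k=2c+\delta$ and the divisibility conditions for a $(c+\delta)$-$(n,k,1)$-design hold. Moreover, the solution can be taken to be deterministic, and its communication complexity exceeds that of the best strategy with no security at all by only $o(1)$ bits, uniformly in $a$ and $b$. When $c$ and $\delta$ are allowed to grow, we show that $\min\{a,b\}\ge K(c+\delta)$ suffices for an absolute constant $K$, which is best possible up to the value of $K$.
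\end{abstract}

\section{Introduction}

Let $a,b,c$ be positive integers and let $X$ be a deck of $n=a+b+c$ cards. In an \emph{$(a,b,c)$-deal}, the deck is split uniformly at random into hands $H_A$, $H_B$, $H_C$ of sizes $a$, $b$, $c$, held by Alice, Bob and Cathy. Alice makes a public announcement from which Bob should be able to work out $H_A$. Cathy hears it too, and should gain no information about the location of any small set of cards. Bob can afterwards inform Alice by naming Cathy's hand, so only the first announcement needs to be studied.

Swanson and Stinson~\cite{SS1} formalized the requirement on Cathy as \emph{perfect $\delta$-security}. Their main theorem concerns the level $\delta=a-c-1$: if $b\ge\delta$ and the strategy is equitable, informative and perfectly $\delta$-secure, then $c=1$ and each announcement is an $(a-1)$-$(n,a,1)$-design. In a sequel~\cite{SS2}, they showed that an equitable strategy is perfectly $\delta$-secure precisely when its announcements are $(c+\delta)$-designs, and they built solutions from Steiner systems. Keevash's existence theorems~\cite{K2} supply such systems when $a$ is fixed and $n$ is large and lies in suitable congruence classes. This leaves two questions for a general deal: whether perfect security is attainable, and how much extra communication it requires. We answer both for large decks.

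\subsection{Overview of Contributions}

Throughout the paper we write
\[ t=c+\delta \qquad\text{and}\qquad k=\min\{a,b+c\}. \]
We let $m^*=m^*(a,b,c)$ be the least number of announcements in a strategy that is informative for Bob, with no security required. Our results are the following.

\begin{itemize}
\item Every informative, perfectly $\delta$-secure strategy has $k\ge 2c+\delta$, and equality forces Steiner systems (Theorem~\ref{thm:nec}). The main theorem of~\cite{SS1} follows, without its hypotheses of equitability and $b\ge\delta$.
\item For fixed $c$ and $\delta$, the resulting numerical conditions are sufficient for all but finitely many $(a,b)$ (Theorem~\ref{thm:main}). There is no restriction on the relative sizes of $a$ and $b$, and there is no congruence condition when $k>2c+\delta$.
\item The strategies we obtain are deterministic and have $(1+o(1))m^*$ announcements. This holds uniformly in $a$ and $b$, and the proof does not need to know the value of $m^*$.
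\item If $\min\{a,b\}\ge K(c+\delta)$, where $K$ is an absolute constant, then a deterministic solution exists whatever the values of $c$ and $\delta$ (Theorem~\ref{thm:linear}). Thus Cathy may hold a positive fraction of the deck while $\delta$ is also linear in $n$.
\end{itemize}

\subsection{Preliminary Notation}

We use the model of~\cite{SS1}. A \emph{strategy} consists of nonempty \emph{announcements} $\A_1,\dots,\A_m\subseteq\binom Xa$ and, for each hand $H\in\binom Xa$, a probability distribution $p_H$ whose support is $\{i:H\in\A_i\}$. All of this is public. Alice broadcasts an index $i$ drawn from $p_{H_A}$, so the \emph{communication complexity} is $\log_2m$. The strategy is \emph{equitable} if the $p_H$ are uniform with supports of a common size, and \emph{deterministic} if that size is one. It is \emph{informative for Bob} if no announcement contains two hands that are disjoint from the same $b$-set. For $1\le\delta\le a$, it is \emph{perfectly $\delta$-secure against Cathy} if
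\[ \Prob[Y\subseteq H_A\mid i,H_C]=\binom{a}{|Y|}\Big/\binom{a+b}{|Y|} \]
whenever $(i,H_C)$ has positive probability, $Y\subseteq X\setminus H_C$ and $|Y|\le\delta$.

We call the members of $\B=\binom Xk$ \emph{blocks}. A hand of Alice is represented by itself if $k=a$, and by its complement otherwise, so announcements become families of blocks. Note that $k\le n/2$. Two blocks $B,B'$, possibly equal, are \emph{close} if $|B\setminus B'|\le c$. A \emph{code} is a family, possibly empty, in which no two distinct blocks are close. Two hands miss a common $b$-set exactly when their blocks are close. Hence a strategy is informative if and only if its announcements are codes~\cite{AAADH}, and $m^*$ is the least number of codes that partition $\B$.

For $F\subseteq\B$ and a $t$-set $T$, let $\partial F(T)$ be the number of blocks of $F$ that contain $T$. We regard $\partial F$ as a vector indexed by $\binom Xt$, write $\partial B$ for $\partial\{B\}$, and write $\mathbf 1_T$ for the unit vector at $T$. The \emph{imbalance} of $F$ is $\max_T\partial F(T)-\min_T\partial F(T)$. If $\partial F$ has constant value $\lambda\geq 1$, then $F$ is a \emph{$t$-$(n,k,\lambda)$-design}; it is a \emph{Steiner system} if $\lambda=1$.

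When $k\ge t+c$, let $\Delta$ be the number of blocks close to a given block, and put
\[ D=\binom nt,\qquad \Lambda=\binom{n-t}{k-t},\qquad \kappa=\binom kc,\qquad d=\binom{n-k+c}{c}. \]
Then $\kappa\le\binom kt$ and $D\Lambda=\binom kt|\B|$. Blocks are close exactly when they share a $(k-c)$-set. Each block contains $\kappa$ such sets, and each such set lies in $d$ blocks. It follows that a block is close to at most $\kappa$ members of any code. Greedy coloring and counting the $(k-c)$-sets through $T$ also give
\begin{equation}\label{eq:basic}
d\le m^*\le\Delta\le\kappa d,\qquad
\partial C(T)\le\binom{n-t}{k-t-c}\Big/\binom{k-t}{c}=\frac{\Lambda}{d}\quad\text{for every code $C$.}
\end{equation}
Logarithms are natural unless a base is shown, and $x=y\pm z$ means $|x-y|\le z$.

\subsection{Organization of the Paper}

Section~\ref{sec:nec} gives the necessary conditions and reduces the existence problem to partitioning $\B$ into codes of imbalance zero. Section~\ref{sec:correct} shows that small imbalance is enough, and Section~\ref{sec:approx} constructs nearly optimal partitions of small imbalance. The existence theorems are proved in Section~\ref{sec:main}. Section~\ref{sec:related} compares our results and methods with earlier work, and Section~\ref{sec:concl} lists what remains open.

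\section{Informative and Perfectly Secure Strategies}\label{sec:nec}

Our first lemma extends the design characterization of~\cite{SS2} to arbitrary strategies. Fix an announcement $\A_i$, and give the block representing $H\in\A_i$ the positive \emph{weight} $p_H(i)$.

\begin{lemma}\label{lem:weighted}
If the strategy is perfectly $\delta$-secure and $|S|\le t$, then the total weight of the blocks containing $S$ depends only on $|S|$.
\end{lemma}

\begin{proof}
Let $u(S)$ be the sum of $p_H(i)$ over the hands $H\in\A_i$ disjoint from $S$. Given $i$ and $H_C$, the probability of a hand $H$ disjoint from $H_C$ is $p_H(i)/u(H_C)$. By security and inclusion--exclusion, there are constants $q_j$, with $q_1=b/(a+b)>0$, such that
\begin{equation}\label{eq:u}
u(S\cup Y)=q_{|Y|}\,u(S)\qquad\text{if } |S|=c,\ u(S)>0,\ Y\cap S=\emptyset,\ |Y|\le\delta.
\end{equation}
Some $c$-set $S$ has $u(S)>0$. If $S'$ is obtained from such a set by exchanging one card, then $u(S')\ge u(S\cup S')=q_1u(S)>0$. So \eqref{eq:u} applies to $S'$ too, and $u(S')=u(S)$. Thus $u$ is a positive constant on $c$-sets, and by \eqref{eq:u} it is constant on $j$-sets for each $c\le j\le t$. The identity $\sum_{y\notin S}u(S\cup\{y\})=(b+c-|S|)u(S)$ extends this to $j<c$. If blocks are complements of hands, this is the assertion. Otherwise, apply inclusion--exclusion once more.
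\end{proof}

\begin{theorem}\label{thm:nec}
Suppose that an $(a,b,c)$-deal has an informative, perfectly $\delta$-secure strategy. Then $k\ge2c+\delta$. If $k=2c+\delta$, then the blocks of each announcement form a $t$-$(n,k,1)$-design, and therefore
\begin{equation}\label{eq:div}
\binom{k-j}{t-j}\ \text{ divides }\ \binom{n-j}{t-j}\qquad(0\le j<t).
\end{equation}
\end{theorem}

\begin{proof}
Fix an announcement and let $s=\min\{t,k\}$. By Lemma~\ref{lem:weighted}, every $s$-set lies in one of its blocks. Take a block $B$ of the announcement, and an $s$-set with exactly $s-1$ cards in $B$. This set lies in another block $B'$, and $c+1\le|B\setminus B'|\le k-s+1$. Hence $k\ge s+c$, which forces $s=t$ and $k\ge 2c+\delta$. If $k=t+c$, then blocks sharing a $t$-set are close, so every $t$-set lies in exactly one block. Counting the blocks through a $j$-set gives \eqref{eq:div}.
\end{proof}

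\begin{corollary}
If $a-c\ge2$ and a strategy is informative and perfectly $(a-c-1)$-secure, then $c=1$, $b\ge a-1$, and each announcement is an $(a-1)$-$(n,a,1)$-design.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:nec} gives $a\ge k\ge a+c-1$, so $c=1$ and we are in the equality case with $k=a$.
\end{proof}

In the other direction we use the following observation, which is contained in~\cite{SS2}.

\begin{lemma}\label{lem:reduce}
If $k\ge t+c$, a partition of $\B$ into $m$ codes of imbalance zero yields a deterministic, informative, perfectly $\delta$-secure strategy with at most $m$ announcements.
\end{lemma}

\begin{proof}
Use the nonempty parts as announcements. In a $t$-design, the number of blocks containing one set and missing another depends only on their sizes, provided the sets are disjoint and have at most $t$ cards in total. So, given $i$ and $H_C$, all subsets of $X\setminus H_C$ of a given size at most $\delta$ are equally likely to lie in $H_A$. Averaging over these subsets gives the required probability.
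\end{proof}

\section{From Small Imbalance to Perfect Security}\label{sec:correct}

In this section and the next, we assume that $t+c<k\le n/2$. We shall prepare many small recolorings that can be applied independently of one another, and use them to cancel the imbalance exactly.

\subsection{Switches}

\begin{definition}
A \emph{switch} with \emph{target} $T\in\binom Xt$ and \emph{modulus} $M\ge1$ is a pair $(P,Q)$ of disjoint families such that $P\cup Q$ is a code and $\partial P-\partial Q=M\mathbf 1_T$. Its \emph{size} is $|P\cup Q|$, which is at least $M$.
\end{definition}

\begin{lemma}\label{lem:switch}
\mbox{}
\begin{enumerate}
\item For fixed $k,t,c$ and all sufficiently large $n$, there is a switch whose size is independent of $n$.
\item There is an absolute constant $K_0$ such that a switch of size at most $\binom{2k}{t}^5$ exists if $k\ge K_0t$.
\end{enumerate}
\end{lemma}

\begin{proof}
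We begin with a known identity (see~\cite{KLP}). For a $(k+t)$-set $Z\supseteq T$,
\begin{equation}\label{eq:decode}
\sum_{B\in\binom Zk}\gamma_{|T\setminus B|}\,\partial B=\binom kt\mathbf 1_T,
\qquad\text{where }\gamma_j=(-1)^j\binom{k-t+j-1}{j}\Big/\binom tj.
\end{equation}
To check it, take a $t$-set $T'\subseteq Z$ with $|T\setminus T'|=i$. The $T'$-coordinate of the left side is $\sum_j\binom ij\binom{k-i}{t-j}\gamma_j$. This is $\binom kt$ if $i=0$. If $i\ge1$, then
\[ \binom{k-i}{t-j}\gamma_j=(-1)^j\frac{(k-i)!}{t!\,(k-t-1)!}\prod_{l=1}^{i-1}(k-t+j-l). \]
The product has degree $i-1$ in $j$, so the sum vanishes. Multiply \eqref{eq:decode} by $\mathrm{lcm}(1,\dots,t)$, which is at most $4^t$ and is divisible by every $\binom tj$. This expresses a positive multiple $M\mathbf 1_T$ as a sum of at most $4^t\binom kt\binom{k+t}{t}$ \emph{terms} of the form $\pm\partial B$ with $B\subseteq Z$.

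Next, suppose that a code $F$ satisfies
\begin{equation}\label{eq:pigeon}
2^{|F|}>(|F|+1)^{\binom vt},
\end{equation}
and that its blocks lie in a set of $v$ cards. Two distinct subfamilies then have the same image under $\partial$. Hence, for some $B_0\in F$, the vector $\partial B_0$ is a combination of the vectors $\partial B'$, $B'\in F\setminus\{B_0\}$, with coefficients in $\{0,1,-1\}$. For each term $\pm\partial B$, take a copy of $F$ in which $B$ plays the role of $B_0$, and replace the term by this combination. We obtain a switch as long as replacement blocks from different copies are never close.

For part 1, a maximal code on $v$ cards has size $\Omega(v^{k-c})=\Omega(v^{t+1})$, so \eqref{eq:pigeon} holds for a large constant $v$. Place the cards outside $B_0$ in the various copies on disjoint subsets of $X\setminus Z$. Each replacement block has fewer than $k-c$ cards in $Z$, and different copies meet only inside $Z$, as required.

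For part 2, work inside a set of $2k$ cards containing $Z$, and put $D_0=\binom{2k}t\le(2ek/t)^t$. By taking $K_0$ large, we can make $(\log D_0)/k$ as small as we wish. There are at most $D_0^3$ terms. Two random blocks satisfy $k/4\le|B\setminus B'|\le3k/4$ with probability at least $1-2e^{-k/8}$, so there is a family $F$ of $D_0^2$ blocks in which every pair does. This family is a code and satisfies \eqref{eq:pigeon} with $v=2k$. Form the copies using independent, uniformly random permutations of the $2k$ cards that send $B_0$ to $B$. Each replacement block is then uniform on a set of $\binom kj^2\ge2^{k/4}$ blocks, for some $j\in[k/4,3k/4]$. At most $D_0^2$ blocks on these cards are close to a given one, and there are at most $D_0^5$ replacement blocks. The probability of failure is therefore at most $D_0^{12}2^{-k/4}<1$.
\end{proof}

\subsection{Probabilistic Tools}

We use the following standard bound. Let $Z$ be either a sum of independent variables $Y_i$ with $|Y_i|\le\beta$ and $\sum\Ex|Y_i|\le\mu$, or the size of a union of independent random sets, each of size at most $\beta$, with $\Ex Z\le\mu$. Then
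\begin{equation}\label{eq:conc}
\Prob\big[|Z-\Ex Z|\ge x\big]\le2\exp\left(-\frac{x^2}{2\beta(\mu+x)}\right).
\end{equation}
The first case is Bernstein's inequality. In the second, $Z/\beta$ is self-bounding, and \cite[Theorem~6.12]{BLM} applies.

\begin{lemma}\label{lem:clash}
Consider $N$ independent random items. Whether an item is \emph{marked} depends only on its value, and whether two items \emph{clash} is a symmetric relation depending only on their values. Suppose that the expected number of marked items is at most $\mu$ and that, given the value of any one item, the expected number of others clashing with it is at most $\rho$. For a positive integer $\ell$, let $\mathcal G$ be the event that every item clashes with fewer than $\ell$ others. Then $\Prob[\mathcal G]\ge1-N\rho^\ell$. For $x\ge8\rho\mu$, the probability that $\mathcal G$ holds and more than $2\ell x$ marked items take part in a clash is at most $e^{-x}$.
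\end{lemma}

\begin{proof}
Given one item, its clashes with the others are independent, and the first claim follows by a union bound. For the second, take a maximal collection of disjoint ordered pairs, each consisting of a marked item and an item clashing with it. Any marked item that takes part in a clash must clash with a member of one of these pairs. So in the event considered there are at least $y=\lceil x\rceil$ pairs. Disjoint pairs are independent, so this has probability at most $(\rho\mu)^y/y!\le(e/8)^y\le e^{-x}$.
\end{proof}

Switches change $\partial$ only by multiples of $M$, so residues need separate treatment. Let $\Gamma$ be the group generated by the vectors $\partial B$ modulo $M$, for $B\in\B$. For a character $\chi$ of $\Gamma$, let $\alpha(\chi)$ be the fraction of blocks $B$ with $\chi(\partial B)\ne1$. The next proof adapts an entropy argument of Rao and Sprumont~\cite{RS}.

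\begin{lemma}\label{lem:char}
If $W\ge\max\{4,M,\log|\B|\}$, then $\sum_{\chi\ne1}\exp(-W^3D\,\alpha(\chi))\le e^{3W-W^2}$.
\end{lemma}

\begin{proof}
A minimal set $J$ of blocks generating $\Gamma$ has $|J|\le\log_2|\Gamma|\le WD$. Each image of $J$ under a permutation of $X$ also generates $\Gamma$, and so contains a block on which a given $\chi\ne1$ is nontrivial. Averaging over permutations gives $\alpha(\chi)\ge1/(WD)$.

Fix an attained value $\alpha>0$, and choose $\chi$ uniformly among the characters with $\alpha(\chi)=\alpha$. By symmetry, $\Prob[\chi(\partial B)\ne1]=\alpha$ for every $B$. Since $\chi(\partial B)$ is an $M$th root of unity and $\alpha\ge 1/|\B|$, its entropy is at most $\alpha\log(eM/\alpha)\le2W\alpha$. The values on $J$ determine $\chi$, so there are at most $\exp(2W^2D\alpha)$ such characters. They contribute at most $e^{2W-W^2}$ to the sum, and there are at most $|\B|\le e^W$ values of $\alpha$.
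\end{proof}

\subsection{The Correction Theorem}

\begin{theorem}\label{thm:correct}
There is an absolute constant $W_0$ with the following property. Let $W$ and $E$ be integers satisfying
\[ W\ge\max\Big\{W_0,\binom kt,\log|\B|\Big\}\qquad\text{and}\qquad W^{20}\le E\le W^{-20}\Lambda/\Delta. \]
Suppose that there is a switch of size at most $W$, and that $\B$ has a partition into $m_0\le W\Delta$ codes of imbalance at most $E$. Then $\B$ has a partition into $m=m_0+2\lceil m_0/W\rceil$ codes of imbalance zero.
\end{theorem}

\begin{proof}
All implied constants in this proof are absolute. Fix the switch, and let $M\le W$ be its modulus. Note that $m\le3W\Delta$ and $m,D,E\le|\B|\le e^W$.

\medskip\noindent\emph{Step 1: Random moves.}
Regard the given codes as color classes. Divide these \emph{old} colors into $\lceil m_0/W\rceil$ groups of size at most $W$, and give each group two \emph{spare} colors, whose classes are empty. Label all the classes $C_u$, $u\in\Z_m$. Form a digraph on $\Z_m$ with arcs $(i,i+2^s)$ for $1\le2^s<m$. Each color is an endpoint of at most $4W$ arcs. For each arc $(i,j)$, choose a spare color $i'$ from the group of $i$ if $i$ is old, and a spare color $j'$ from the group of $j$ if $j$ is old, so that all the colors named are distinct. We say that the arc \emph{involves} these colors, including $i$ and $j$. Each color is involved in $O(W^2)$ arcs.

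On every arc $(i,j)$ we place random pairs $(P,Q)$, called \emph{moves}, all chosen independently:
\begin{itemize}
\item $W^6D$ \emph{short} moves $(\{B\},\emptyset)$, where $B$ is a uniformly random block;
\item $N=100ED$ \emph{long} moves, each the image of the switch under a uniformly random permutation of $X$.
\end{itemize}
A move involves the same colors as its arc. For $u\in\{i,j\}$, let $R_u$ consist of the blocks of $C_u\setminus(P\cup Q)$ that are close to a block of $P\cup Q$. The \emph{footprint} of the move is $P\cup Q\cup R_i\cup R_j$. It has at most $W+2\kappa W\le3W^2$ blocks. To \emph{perform} the move is to give $P,Q,R_i,R_j$ the colors $i,j,i',j'$ respectively. (If $i$ is spare, then $R_i$ is empty and $i'$ is not needed; likewise for $j$.) To \emph{flip} a performed move is to exchange the colors of $P$ and $Q$. A flip transfers the vector $\partial P-\partial Q$ from color $i$ to color $j$.

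Two moves \emph{clash} if their footprints intersect, or if they involve a common color and a block in one footprint is close to a block in the other. A move \emph{survives} if it clashes with no other move. Suppose that we perform all surviving moves and flip any subset of them. Then every color class is still a code. Indeed, the blocks to which one move gives a particular color form a code. Blocks given the same color by different surviving moves are not close. Finally, a move gives an old color $u$ only to blocks of $P\cup Q$, and it recolors every block of $C_u$ close to them.

\medskip\noindent\emph{Step 2: Many moves survive.}
Put $\sigma=N\Delta/|\B|$. Since $D/|\B|\le W/\Lambda$, we have
\begin{equation}\label{eq:sigma}
\sigma\le100WE\Delta/\Lambda\le100W^{-19}.
\end{equation}
For a fixed block $B$ and a move on $(i,j)$,
\begin{equation}\label{eq:prob}
\Prob[B\in P\cup Q]\le W/|\B|,\qquad \Prob[B\in R_i\cup R_j]\le W\Delta/|\B|,
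\end{equation}
and the second probability is zero unless $B\in C_i\cup C_j$. Summing over the moves shows that
\begin{equation}\label{eq:foot}
\text{the expected number of footprints containing $B$ is }O(W^3\sigma).
\end{equation}
By \eqref{eq:prob}, a given footprint contains a block close to $B$ with probability at most $(1+2\kappa)W\Delta/|\B|$. So the expected number of such moves involving a given color is $O(W^4\sigma)$. Consequently, given the value of one move, the expected number of others clashing with it is $O(W^6\sigma)\le W^{-12}$.

We apply Lemma~\ref{lem:clash} with $\rho=W^{-12}$ and $\ell=W$. There are at most $e^{4W}$ moves, so $\mathcal G$ fails with probability $o(1)$ as $W\to\infty$. The failure probabilities below refer to intersections with $\mathcal G$.

Consider any marking for which the expected number of marked moves is exactly $\mu$. By \eqref{eq:conc} with $x=\mu/2$, and Lemma~\ref{lem:clash} with $x=\mu/(8W)$, at least $\mu/4$ marked moves survive, except with probability $3e^{-\mu/(8W)}$. Hence, with probability $1-o(1)$, every arc has the following properties.
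\begin{enumerate}
\item[(a)] For each $T$, at least $25E$ long moves with target $T$ survive.
\item[(b)] For each character $\chi\ne1$ of $\Gamma$, at least $W^6D\,\alpha(\chi)/4$ short moves with $\chi(\partial B)\ne1$ survive.
\item[(c)] For each $T$, at most $2W^7$ short moves have $T\subseteq B$.
\end{enumerate}
Here the union bound for (b) is supplied by Lemma~\ref{lem:char}. Property (c) follows directly from \eqref{eq:conc}, since the mean is $W^6\binom kt\le W^7$.

\medskip\noindent\emph{Step 3: The imbalance stays small.}
Let $C_u'$ be the class of color $u$ after all surviving moves have been performed. Fix $u$ and $T$. For a move $\omega$, let $Y_\omega$ be the change in $\partial C_u(T)$ caused by performing $\omega$ alone, so that $|Y_\omega|\le3W^2$. Mark $\omega$ if $Y_\omega\ne0$. In that case its footprint has a block $B\supseteq T$ such that either $\omega$ involves $u$ or $B\in C_u$. By \eqref{eq:basic}, a code has at most $W\Lambda/\Delta$ blocks through $T$. So \eqref{eq:sigma}--\eqref{eq:foot} bound the expected number of marked moves by
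\[ O\Big(W^2N\cdot\frac{W^2\Lambda}{|\B|}+\frac{W\Lambda}{\Delta}\cdot W^3\sigma\Big)=O(W^5E)\le W^6E. \]
By \eqref{eq:conc}, the sum $\sum_\omega Y_\omega$ is within $E$ of its mean, except with probability $2\exp(-E/(24W^{10}))$. By Lemma~\ref{lem:clash} with $x=E/W^4$, the moves that do not survive contribute at most $6E/W\le E$ to it in absolute value, except with probability $\exp(-E/W^4)$. Thus, with probability $1-o(1)$,
\[ \partial C_u'(T)=\partial C_u(T)+\sum_\omega\Ex Y_\omega\pm2E\qquad\text{for all $u$ and $T$.} \]

For a given move, all blocks are equally likely to lie in $P$, and likewise for $Q$. All blocks of any one class $C_v$ are equally likely to lie in the footprint, and likewise for $R_i$ and $R_j$. It follows that
\[ \sum_\omega\Ex Y_\omega=\xi_u+\sum_v\xi_{uv}\,\partial C_v(T) \]
with coefficients independent of $T$. The term $\xi_u$ counts gains from the sets $P$ and $Q$. The coefficients $\xi_{uv}$ count losses from $C_u$ and gains from the sets $R_v$, so \eqref{eq:prob} and \eqref{eq:foot} give $\sum_v|\xi_{uv}|=O(W^3\sigma)\le1$. We may therefore fix an outcome in which (a)--(c) hold and every $C_u'$ has imbalance at most $6E$.

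\medskip\noindent\emph{Step 4: Correcting the residues.}
Fix a $t$-set $T_0$. The numbers $\partial C_u'(T_0)$, $0\le u<m$, sum to $\Lambda$. Round each of their partial sums, except the last, down to a multiple of $M$, and take differences. We obtain integers $\lambda_u=\partial C_u'(T_0)\pm M$ with sum $\Lambda$, such that $M$ divides $\lambda_u$ for $u\le m-2$. Define the \emph{error vectors} by $z_u(T)=\partial C_u'(T)-\lambda_u$, updating them whenever moves are flipped. They always sum to zero.

We claim that, on any arc, each element of $\Gamma$ is the sum of the vectors $\partial B$ over some set of surviving short moves. Choose such a set uniformly at random. If $\zeta\ne1$ is an $M$th root of unity, then $|1+\zeta|/2\le\cos(\pi/M)\le e^{-1/W^2}$. By Fourier inversion, (b) and Lemma~\ref{lem:char}, each element of $\Gamma$ is attained with probability at least
\[ \frac1{|\Gamma|}\Big(1-\sum_{\chi\ne1}\exp\big(-W^4D\,\alpha(\chi)/4\big)\Big)>0, \]
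which proves the claim.

For $u=0,\dots,m-2$ in turn, the residue of $z_u$ modulo $M$ lies in $\Gamma$, and we flip short moves on the arc $(u,u+1)$ to make it zero. Then $z_{m-1}\equiv0\pmod M$ as well. By (c), we now have $|z_u(T)|\le6E+M+4W^7\le8E$ for all $u$ and $T$.

\medskip\noindent\emph{Step 5: Removing the remaining error.}
For $S\subseteq\Z_m$, put $f(g)=|(S+g)\setminus S|$. This function is subadditive, and each $g\in\Z_m$ is a sum of distinct powers of two less than $m$. So the number $\sum_sf(2^s)$ of arcs leaving $S$ is at least the average of $f$, which is
\[ |S|(m-|S|)/m\ge\tfrac12\min\{|S|,m-|S|\}. \]
Fix $T$ and give every arc capacity $25E$. The integers $z_u(T)/M$ sum to zero, so their sum over $S$ is at most $8E\min\{|S|,m-|S|\}$. This does not exceed the capacity leaving $S$. By the max-flow min-cut theorem, there is an integral flow whose net outflow at each $u$ is $z_u(T)/M$. By (a), we can realize this flow by flipping surviving long moves with target $T$. This makes every $z_u(T)$ zero and changes no other coordinate. Doing so for each $T$ completes the proof.
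\end{proof}

\section{Informative Strategies with Small Imbalance}\label{sec:approx}

We now construct the partitions needed in Theorem~\ref{thm:correct}. In this section $c$, $\delta$, a positive integer $A$ and a real $\eps>0$ are fixed, and $n\to\infty$. All estimates are uniform in $k$ over the stated range.

\subsection{Small Blocks}

For small blocks we use R\"odl's nibble~\cite{Rodl}. If $k$ is constant, the matching needed below is provided by Ehard, Glock and Joos~\cite{EGJ}. We give a proof because $k$ must be allowed to grow.

\begin{lemma}\label{lem:small}
If $t+c<k\le(\log n)^{1/(2c)}$ and $n$ is sufficiently large, then $\B$ has a partition into at most $(1+\eps)d$ codes of imbalance at most $E=(\log n)^{-A}\Lambda/\Delta$.
\end{lemma}

\begin{proof}
Define a hypergraph $\mathcal H$ whose vertices are the blocks and the pairs $(S,i)$ with $S\in\binom{X}{k-c}$ and $1\le i\le d$. For each block $B$ and each color $i\le d$, it has an edge
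\[ [B,i]=\{B\}\cup\{(S,i):S\subseteq B\}. \]
A matching in $\mathcal H$ is the same as a list of $d$ disjoint codes. The hypergraph is $d$-regular and $r$-uniform, where $r=\kappa+1\le\sqrt{\log n}+1$. Two vertices lie in at most $2cd/n$ common edges, and there are $\exp(O(\log^{3/2}n))$ vertices and edges.

Our \emph{test sets} are the sets $\{[B,i]:B\supseteq T\}$ for fixed $T$ and $i$, and the sets $\{[B,i]:B\supseteq S,\ i\le d\}$ for a fixed $(k-c)$-set $S$. They have sizes $\Lambda$ and $d^2$, both at least $n^{1-o(1)}d$ by \eqref{eq:basic}. Put $\eta=(\log n)^{-A-t}$. We claim that some matching has $(1\pm\eta)|\T|/d$ edges in every test set $\T$.

Set
\[ \theta=\frac{\eta}{\log^4n},\qquad J=\big\lceil\theta^{-1}\log(1/\theta)\big\rceil,\qquad d_j=de^{-(r-1)\theta j},\qquad \eps_j=n^{-1/10}e^{5r\theta j}. \]
Since $e^{r\theta J}=n^{o(1)}$, we have $d_j=dn^{-o(1)}$ and $\eps_j=n^{-1/10+o(1)}$ for $j\le J$. Starting with $\mathcal H_0=\mathcal H$, we construct induced subhypergraphs $\mathcal H_j$ in which all degrees are $(1\pm\eps_j)d_j$, and each test set $\T$ retains $(1\pm\eps_j)e^{-r\theta j}|\T|$ edges. Given $\mathcal H_j$, select each of its edges independently with probability $\theta/d_j$. Add to the matching the selected edges that meet no other selected edge. Then delete the vertices of all selected edges to obtain $\mathcal H_{j+1}$.

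An edge of $\mathcal H_j$ meets $(1\pm2\eps_j)rd_j$ edges, so it remains with probability $e^{-r\theta}(1\pm3r\theta\eps_j)$. One selected edge destroys at most $rd$ edges of a test set. Similarly, conditional on a vertex remaining, each edge through it remains with probability $e^{-(r-1)\theta}(1\pm3r\theta\eps_j)$, and one selected edge destroys at most $2rcd/n$ of these edges. Apply the second case of \eqref{eq:conc} to the destroyed edges. Each test set shrinks by a factor $e^{-r\theta}(1\pm4r\theta\eps_j)$, and each remaining degree by a factor $e^{-(r-1)\theta}(1\pm4r\theta\eps_j)$, except with probability $\exp(-n^{4/5-o(1)})$ in each case. This gives the required estimates for $\mathcal H_{j+1}$ with probability $1-o(1)$.

Let $\mu_j=\theta e^{-\theta j}|\T|/d\ge n^{1-o(1)}$. By \eqref{eq:conc}, with probability $1-o(1)$ each $\T$ contains $(1\pm2\eps_j)\mu_j$ selected edges. Apply Lemma~\ref{lem:clash} to the selection variables, marking the selected edges of $\T$ and letting intersecting selected edges clash. Take $\rho=2r\theta$, $\mu=2\mu_j$, $\ell=\lceil\log^2n\rceil$ and $x=8\rho\mu$. With probability $1-o(1)$, in every $\T$ at most $64\ell r\theta\mu_j=o(\eta\mu_j)$ selected edges are left out of the matching. Fix an outcome with all these properties in each round. Since $\sum_{j<J}\theta e^{-\theta j}=1+O(\theta)$, the claim follows.

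The $d$ codes so obtained have imbalance at most $2\eta\Lambda/d\le2\eta\kappa\Lambda/\Delta\le E$. Among the uncolored blocks, at most $\eta d$ contain a given $(k-c)$-set, and at most $\eta\Lambda$ contain a given $t$-set. Color these blocks greedily with new colors, keeping each new class a code with at most $\lfloor E\rfloor$ blocks through any $t$-set. The number of new colors unavailable to a block is at most
\[ \kappa\eta d+\binom kt\frac{\eta\Lambda}{\lfloor E\rfloor}\le\kappa\eta d+2(\log n)^{(1-t)/2}d=o(d), \]
because $t\ge2$. So $o(d)$ new colors suffice, and their classes also have imbalance at most $E$.
\end{proof}

\subsection{Large Blocks}

For larger blocks we start from an arbitrary optimal coloring and rename its colors differently in different regions of $\B$. A small proportion of additional colors prevents conflicts where the regions meet.

\begin{lemma}\label{lem:large}
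If $(\log n)^{1/(2c)}\le k\le n/2$ and $n$ is sufficiently large, then $\B$ has a partition into at most $(1+\eps)m^*$ codes of imbalance at most $E=k^{-A}\Lambda/\Delta$.
\end{lemma}

\begin{proof}
Put $s=4(2A+7c)$, and fix an integer $G$ coprime to $c$ with $(1+c/G)^s<1+\eps/2$. Let $q=\lceil m^*/G^s\rceil$, so that $1/q=O(k^c/\Delta)$ by \eqref{eq:basic}. After adding empty codes, label the parts of an optimal partition as $C_{u,z}$ with $u\in\Z_G^s$ and $z\in\Z_q$. Put $F_u=\bigcup_zC_{u,z}$. Let $L$ be a multiple of $G(G+c)$ between $k^{1/4}$ and $2k^{1/4}$.

\medskip\noindent\emph{Step 1: Coordinates for the blocks.}
For a map $h:X\to\{0,1\}^s$, write $h(B)=\sum_{x\in B}h(x)\in\Z^s$. Close blocks satisfy $\|h(B)-h(B')\|_\infty\le c$. We claim that $h$ can be chosen so that, for all $u$, $T$ and $w\in\Z_L^s$,
\begin{equation}\label{eq:equi}
\big|\{B\in F_u:B\supseteq T,\ h(B)\equiv w\ (\mathrm{mod}\ L)\}\big|=L^{-s}\,\partial F_u(T)\pm k^{-s}\Lambda.
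\end{equation}
By Fourier inversion, it is enough that
\[ Z=\frac1\Lambda\sum_{B\in F_u,\ B\supseteq T}\ \prod_{x\in B\setminus T}\psi(h(x)) \]
satisfies $|Z|\le k^{-s}$ for every $u$, every $T$ and every nontrivial character $\psi$ of $\Z_L^s$. There are $n^{O(1)}$ such conditions. Choose $h$ uniformly at random, so that $|\Ex\psi(h(x))|\le\cos(\pi/L)\le e^{-1/L^2}$.

Suppose first that $k\le\log^3n$. We have $|\Ex Z|\le e^{-(k-t)/L^2}=e^{-\Omega(\sqrt k)}$, and changing one value of $h$ changes $Z$ by at most $2k/n$. By the bounded differences inequality, applied to real and imaginary parts, $|Z-\Ex Z|\le n^{-1/4}$ except with probability $\exp(-\Omega(\sqrt n/k^2))$.

Suppose next that $k>\log^3n$. Let $B,B'$ be independent uniform blocks through $T$. Then $|B\setminus B'|$ is hypergeometric with mean at least $(k-t)/2$, so it is at least $k/4$ except with probability $e^{-\Omega(k)}$. Therefore
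\[ \Ex|Z|^2\le\Ex\exp(-|B\setminus B'|/L^2)\le e^{-\Omega(\sqrt k)}, \]
and Markov's inequality applies. In both cases $\Prob[|Z|>k^{-s}]=n^{-\omega(1)}$. This proves the claim, and we fix such an $h$.

\medskip\noindent\emph{Step 2: The new coloring.}
For $B\in C_{u,z}$, let $y(B)$ be the unique point of $h(B)+\{0,\dots,G-1\}^s$ that is congruent to $u$ modulo $G$. Choose independent uniform elements $g(y)\in\Z_q$ for $y\in\Z^s$, and give $B$ the new color
\[ \big(y(B)\bmod(G+c),\ \ z+g(y(B))\big)\in\Z_{G+c}^s\times\Z_q. \]
There are $(G+c)^sq\le(1+\eps)m^*$ new colors. Suppose that close blocks $B,B'$ receive the same one. Since $\|y(B)-y(B')\|_\infty<G+c$, we must have $y(B)=y(B')$. Then the blocks have the same $u$ and the same $z$, and so $B=B'$. Thus the new classes are codes.

\medskip\noindent\emph{Step 3: Its imbalance.}
Fix $T$ and a new color $(v,z)$. The number of blocks through $T$ with this color is $\sum_yY_y$, where $Y_y$ counts those with $y(B)=y$. These variables are independent, since $Y_y$ depends only on $g(y)$. For $B\in F_u$, the condition $y(B)\equiv v\pmod{G+c}$ depends only on $h(B)$ modulo $L$. As $G$ and $G+c$ are coprime, it holds for a fraction $(G+c)^{-s}$ of the residues. So \eqref{eq:equi} gives
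\[ \Ex\sum_yY_y=\frac{\Lambda}{q}\Big((G+c)^{-s}+O(L^sk^{-s})\Big)=\frac{\Lambda}{q(G+c)^s}\pm\frac E4. \]
In particular, the mean is $O(k^c\Lambda/\Delta)$.

The blocks counted by $Y_y$ form a code. Each is close to at least $d$ blocks through $T$, all of which satisfy $\|h(B)-y\|_\infty\le G+c$. By \eqref{eq:equi}, only $O(L^{-s}\Lambda)$ blocks through $T$ satisfy this inequality, and each is close to at most $\kappa$ members of a code. Hence
\[ Y_y=O(\kappa L^{-s}\Lambda/d)=O(k^{2c-s/4}\Lambda/\Delta). \]
By \eqref{eq:conc}, the sum differs from its mean by more than $E/4$ with probability at most
\[ 2\exp\big(-\Omega(k^{s/4-2A-3c})\big)=2\exp\big(-\Omega(k^{4c})\big)\le2\exp\big(-\Omega(\log^2n)\big). \]
A union bound over the $n^{O(1)}$ choices of $T$ and $(v,z)$ finishes the proof.
\end{proof}

\section{Existence of Perfectly Secure Strategies}\label{sec:main}

\subsection{Strategies with Fixed $c$ and $\delta$}

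For the boundary case $k=2c+\delta$ we quote the case $\lambda=1$ of a theorem of Keevash.

\begin{theorem}[{\cite[Theorem 1.2]{K2}}]\label{thm:keevash}
Fix $k>t\ge1$. If $n$ is sufficiently large and satisfies \eqref{eq:div}, then $\binom Xk$ can be partitioned into $\binom{n-t}{k-t}$ designs with parameters $t$-$(n,k,1)$.
\end{theorem}

We can now prove our main result.

\begin{theorem}\label{thm:main}
For all $c,\delta\ge1$ and $0<\eps<1$ there is an $n_0$ such that the following are equivalent for every $(a,b,c)$-deal with $n\ge n_0$ and $a\ge\delta$.
\begin{enumerate}
\item There is a strategy that is informative for Bob and perfectly $\delta$-secure against Cathy.
\item There is a deterministic such strategy with at most $(1+\eps)m^*(a,b,c)$ announcements.
\item Either $\min\{a,b+c\}>2c+\delta$, or $\min\{a,b+c\}=2c+\delta$ and \eqref{eq:div} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
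Clearly 2 implies 1, and 1 implies 3 by Theorem~\ref{thm:nec}. Assume 3. If $k=t+c$, the designs of Theorem~\ref{thm:keevash} are codes and there are $d\le m^*$ of them, so Lemma~\ref{lem:reduce} gives 2.

Suppose that $k>t+c$. Put $W=\lceil(k\log n)^{6t}\rceil$ and $E=\lfloor W^{-20}\Lambda/\Delta\rfloor$. For large $n$ we have $W\ge\max\{W_0,\binom kt,\log|\B|\}$. A switch of size at most $W$ exists, by part 1 of Lemma~\ref{lem:switch} for the finitely many $k<K_0t$, and by part 2 for all other $k$. By \eqref{eq:basic},
\[ \frac\Lambda\Delta\ge k^{-2c}\binom{n-t}{k-t-c}\ge k^{-2c}\max\{n-t,\,2^{k-t-c}\}. \]
This eventually exceeds any fixed power of $k\log n$, uniformly in $k$, so $E\ge W^{20}$.

Apply Lemma~\ref{lem:small} or Lemma~\ref{lem:large}, with $\eps/2$ in place of $\eps$. In the first range $W$ is at most a fixed power of $\log n$, and in the second it is at most a fixed power of $k$. So a sufficiently large $A=A(c,\delta)$ gives a partition of $\B$ into $m_0\le(1+\eps/2)m^*\le W\Delta$ codes of imbalance at most $E$. Theorem~\ref{thm:correct} turns it into a partition into $m_0+2\lceil m_0/W\rceil$ codes of imbalance zero. This number is at most $(1+\eps)m^*$, because $W$ and $m^*$ tend to infinity. Lemma~\ref{lem:reduce} now gives 2.
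\end{proof}

Since $(n/2c)^c\le d\le m^*\le(2n)^c$, where the last bound is from~\cite{Raj}, these strategies use $c\log_2n+O_c(1)$ bits for large $n$. The next two examples show that neither $n_0$ nor $\eps$ can be dropped from Theorem~\ref{thm:main}.

\begin{example}
The $(8,5,3)$-deal satisfies condition 3 with $\delta=1$, but has no informative, perfectly $1$-secure strategy. The hands of an informative announcement give $\pm1$ vectors in $\mathbb R^{16}$ with pairwise nonpositive inner products, so there are at most $32$ of them. On the other hand, consider the $120$ functions on blocks that indicate containment of a given pair of cards. By Lemma~\ref{lem:weighted} with $t=4$, their weighted Gram matrix on a secure announcement is a positive multiple of their Gram matrix on $\B$, which is nonsingular. So the announcement would need at least $120$ hands.
\end{example}

\begin{example}
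Take $(a,b,c)=(4,n-5,1)$ and $\delta=1$, where $n\equiv11\pmod{12}$ and $n>11$. Announcing the sum of the cards modulo $n$ shows that $m^*\le n$. In a deterministic, informative, perfectly $1$-secure strategy, each announcement is a $2$-$(n,4,\lambda)$-design with $\lambda\le(n-2)/2$. Divisibility forces $6\mid\lambda$, so $\lambda\le(n-11)/2$. The indices sum to $\binom{n-2}2$, and hence $m\ge(n-2)(n-3)/(n-11)>n+6$.
\end{example}

\subsection{Strategies with Arbitrary $c$ and $\delta$}

Theorem~\ref{thm:nec} shows that $\min\{a,b\}\ge c+\delta$ is always necessary. A constant multiple of this bound is always sufficient.

\begin{theorem}\label{thm:linear}
There is an absolute constant $K$ such that, whenever $\min\{a,b\}\ge K(c+\delta)$, the $(a,b,c)$-deal has a deterministic, informative, perfectly $\delta$-secure strategy with at most $16\binom nc^2$ announcements. Its communication complexity is at most $3\log_2m^*$.
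\end{theorem}

\begin{proof}
We have $k\ge Kt$ and $n/k\ge2$. Also $\log|\B|\ge k\log(n/k)$ and $\log D\le t\log(n/k)+t\log(ek/t)$. Thus $\Lambda\ge|\B|/D\ge D^{300}$ if $K$ is large. Put $W=D^5$ and $E=\lfloor W^{-20}\Lambda/\Delta\rfloor$. Since $\Delta\le\kappa d\le D^2$, we get $E\ge\max\{W^{20},4\sqrt{D\Lambda}\}$. Moreover, $W\ge\max\{W_0,\binom kt,\log|\B|\}$, and Lemma~\ref{lem:switch} gives a switch of size at most $W$.

Let $m_0=2^s$ satisfy $4\binom nc^2\le m_0<8\binom nc^2$, so that $m_0\le W$. Label the cards with independent uniform elements of $\Z_2^s$, and color each block by the sum of its labels. With probability at least $3/4$, distinct $c$-sets have distinct sums, and then all color classes are codes. The colors of distinct blocks are uniform and pairwise independent. By Chebyshev's inequality, a given class $C$ and $t$-set $T$ satisfy $\partial C(T)=\Lambda/m_0\pm2\sqrt{D\Lambda}$, except with probability at most $1/(4Dm_0)$. So some labeling partitions $\B$ into $m_0$ codes of imbalance at most $E$.

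Theorem~\ref{thm:correct} and Lemma~\ref{lem:reduce} give a strategy with at most $2m_0\le16\binom nc^2$ announcements. Finally, $16(en/c)^{2c}\le(n/2c)^{3c}\le(m^*)^3$ when $K$ is large.
\end{proof}

\section{Discussion and Comparison with Related Work}\label{sec:related}

The closest earlier work is that of Swanson and Stinson~\cite{SS1,SS2}. For equitable strategies, Lemma~\ref{lem:weighted} is their characterization by $(c+\delta)$-designs, and Theorem~\ref{thm:nec} is a short consequence of it. Section~\ref{sec:nec} adds only the extension to arbitrary strategies; our main contribution is the converse. The general construction in~\cite{SS2} starts from a Steiner system of strength between $c+\delta$ and $a-c$. Inversive planes give an infinite family with $c=2$, and there is a perfectly $2$-secure $(8,13,3)$-strategy. Combining this approach with~\cite{K2} treats fixed block sizes under congruence conditions on $n$, and this is how we handle the boundary case. Theorem~\ref{thm:main} removes both restrictions everywhere above the boundary, and that part of the proof does not use the existence of Steiner systems.

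The geometric protocol of Cord\'on-Franco et al.~\cite{CDFS} also attains perfect $1$-security with $c=2$ for certain parameters, and Landerreche and Fern\'andez-Duque~\cite{LF} study an approximate form of perfect security. Rajsbaum~\cite{Raj} identifies $m^*$ as the chromatic number of a power of the Johnson graph. He also shows that the sum modulo $n$ is weakly secure for $c=1$ and $a,b\ge3$, meaning that Cathy cannot locate any card with certainty.

In design theory, Kuperberg, Lovett and Peled~\cite{KLP} construct designs with large blocks, and Lovett, Rao and Vardy~\cite{LRV} construct partitions of $\binom Xk$ into designs. Their theorems do not restrict the intersections of blocks, which is what Bob needs.

Several of our tools are borrowed. Identities such as \eqref{eq:decode} go back to Graver and Jurkat~\cite{GJ} and Wilson~\cite{Wil}. Correcting modulo $M$, removing the remaining error with such an identity, and separating blocks by exchanges are features of Keevash's absorber~\cite{K3}. The counting of disjoint pairs in Lemma~\ref{lem:clash} is due to Erd\H os and Tetali~\cite{ET}, and the use of characters to cover a group by subset sums follows Alon, Linial and Meshulam~\cite{ALM}. As noted earlier, Lemma~\ref{lem:char} adapts~\cite{RS}, and Lemma~\ref{lem:small} is a nibble argument. The new steps are the simultaneous correction of all classes of a nearly optimal coloring (Theorem~\ref{thm:correct}) and the balancing of an arbitrary optimal coloring (Lemma~\ref{lem:large}).

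\section{Conclusion and Open Problems}\label{sec:concl}

For each $c$ and $\delta$, we have determined which deals admit an informative, perfectly $\delta$-secure strategy, with finitely many exceptions. On large decks, randomization does not enlarge this set of deals, and security adds only $o(1)$ bits to Alice's message.

We have not determined the exceptional deals, and we have not estimated $n_0$ or $K$. A list of exceptions valid for all $c$ and $\delta$ would, among other things, decide the existence of a $t$-$(n,t+1,1)$-design for every $t$ and $n$. The case $c=\delta=1$ may be within reach. It also remains open whether $(1+o(1))m^*$ announcements suffice in Theorem~\ref{thm:linear} when $c$ and $\delta$ grow with $n$. Finally, our proofs are probabilistic, and it would be useful to have strategies that Alice and Bob can evaluate efficiently when both hands are large.

\end{document}
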